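\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}_p}
\newcommand{\Pp}{\mathcal{P}_p(\mathbb{R}^d)}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Strong Consistency for the\\
Kernel-Density-Estimator Minimizing Movement Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

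\begin{document}
\maketitle

\begin{abstract}
Flei\ss ner's Kernel-Density-Estimator Minimizing Movement Scheme
(KDE-MM-Scheme) moves finitely many particles in discrete time in order to
approximate
\[
\partial_t u-\nabla\cdot\Big(u\,\nabla\frac{\delta\phi}{\delta u}(u)
\Big|\nabla\frac{\delta\phi}{\delta u}(u)\Big|^{q-2}\Big)=0,
\qquad u\ge0,\quad q\in(1,+\infty).
\]
We give a short, self-contained proof of the full strong consistency theorem
for this scheme. The energy estimate is made directly on the particles. One
elementary decrease principle then yields both the existence of admissible
sample sizes and the subdifferential bound that identifies the limit equation.
The proof also weakens the condition on the bandwidth $h$ and the time step
$\tau$ from $h=o(\tau^p)$ to $h=o(\tau^{2-1/p})$, where $1/p+1/q=1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many diffusion processes that conserve mass are modelled by
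\begin{equation}\label{eq:pde}
\partial_t u-\nabla\cdot\Big(u\,\nabla\frac{\delta\phi}{\delta u}(u)
\Big|\nabla\frac{\delta\phi}{\delta u}(u)\Big|^{q-2}\Big)=0,\qquad u\ge0,
\end{equation}
with an energy functional $\phi$ and an exponent $q\in(1,+\infty)$. For $q=2$,
the energies $\int u\log u$, $\frac1{m-1}\int u^m$ and
$\frac12\int|\nabla u|^2$ give the heat, porous medium and thin film equations.
Following Jordan, Kinderlehrer and Otto \cite{JKO} and Ambrosio, Gigli and
Savar\'e \cite{AGS}, one reads \eqref{eq:pde} as the gradient flow of $\phi$ for
the Wasserstein distance $\W$, where $p$ is the exponent conjugate to $q$.

\subsection{Minimizing Movements and Kernel Density Estimation}

A step of De Giorgi's Minimizing Movement scheme \cite{DG} leads from a measure
$\mu$ to a minimizer of $\phi+\W(\cdot,\mu)^p/(p\tau^{p-1})$. The KDE-MM-Scheme
of Flei\ss ner \cite{F23} makes this step finite-dimensional. Its competitors are
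Kernel Density Estimators \cite{Ros,Par} with $n$ centres and bandwidth $h$. The
energy is a $\Gamma$-approximation $\phi_n$ of $\phi$, the distance is the
normalized $\ell^p$-distance between the centres, and the minimization may be
inexact.

The main result of \cite{F23}, Theorem 4.3 there, has three parts. First, if $n$
and $h$ are suitably coupled to $\tau$, then almost surely a subsequence of the
discrete solutions converges to a curve satisfying the energy inequality.
Second, under a chain rule this curve solves \eqref{eq:pde} weakly and the
energies converge. Third, the coupling is suitable as soon as $n$ exceeds a
threshold $n_\tau$ that is independent of the initial datum. Theorem
\ref{thm:main} below contains all three parts.

\subsection{A Direct Approach to Strong Consistency}

The proof in \cite{F23} rests on three separate arguments.
\begin{enumerate}[label=(\alph*)]
\item The particle scheme is shown to be an inexact scheme for $\W$ with larger
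errors, to which \cite[Thm.~3.4]{F19}, extended to $p\ne2$, is applied. This
needs moment bounds along the whole evolution, for the particles and for all
near-minimizers of the Wasserstein problems. The a priori estimate of \cite{F19}
is thus used three times.
\item The threshold $n_\tau$ is taken from \cite[Thm.~6.1]{F19}, a general
result on separable metric spaces.
\item The limiting subdifferential is bounded by the relaxed slope by adapting
\cite[Lem.~4.6]{ALS} and using the theory of Moreau--Yosida minimizers
\cite[Rem.~3.1.7, Lem.~10.3.4]{AGS}.
\end{enumerate}
We use none of these results. Two observations take their place.
\begin{itemize}
\item The reduction (a) can be skipped. The inequality defining the scheme is
already an energy inequality for the particles, and their speed dominates the
Wasserstein speed. The reverse comparison of the distances is needed for just
one step at a time, once compactness is known. So one a priori estimate
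suffices, and there are no additional errors to sum.
\item Both (b) and (c) follow from one alternative (Lemma \ref{lem:decrease}).
On a ball of radius $r$, either $\phi$ falls at least $ar$ below its value at
the centre, or at some point of the ball the slope and the norm of a subgradient
are both at most $a$. The first case provides the competitor needed for (b), and
the second gives (c). The lemma is proved by minimizing $\phi$ plus a cone with
a rounded tip.
\end{itemize}
Apart from basic real and functional analysis, the proof uses only the textbook
facts \ref{F1}--\ref{F4} stated in Section \ref{sec:gf}. It allows larger
bandwidths than \cite{F23}, and it gives an explicit sufficient rate for the
$\Gamma$-convergence (Proposition \ref{prop:rate}).

\medskip\noindent
\textsf{Plan of the paper.} Section \ref{sec:lit} discusses related work and the
origin of the ideas used. Section \ref{sec:tools} contains the definitions, the
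decrease principle and its two consequences, and the comparison of distances.
The theorem is stated and proved in Section \ref{sec:scheme}.

\section{Approaches from the Literature}\label{sec:lit}

The closest works are \cite{F23} and \cite{F19}; all numbers and comparisons
refer to their arXiv texts. The scheme, the hypotheses and the theorem are due
to Flei\ss ner, and so is the comparison of distances in Lemma \ref{lem:dist}.
From \cite[Thm.~3.4]{F19} we keep the idea of summing the one-step inequalities
and applying Fatou's lemma to a Moreau--Yosida difference quotient. The
extraction of a limit curve and the final use of Young's inequality are the
usual arguments of \cite{AGS}.

Minimizing Movements along $\Gamma$-converging functionals are also studied by
Braides \cite{Br}, by Braides, Colombo, Gobbino and Solci \cite{BCGS} and, for
time-dependent energies, by G\"otzmann, Pietschmann and Tribuzio \cite{GPT}.
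Muratori and Savar\'e \cite{MS1,MS2} treat flows that satisfy an evolution
variational inequality. Their tools include Ekeland's principle and infima over
balls, viewed as generalized Moreau--Yosida regularizations. Among particle
methods, the blob method of Carrillo, Craig and Patacchini \cite{CCP} is
continuous in time, while Deng, Gangbo and Wang \cite{DGW} prove convergence of
implicit schemes as $n\to+\infty$ with the time step fixed.

The decrease principle is classical in nonsmooth analysis. It descends from
Ekeland's variational principle \cite{Ek}; see \cite[Chap.~3]{CLSW} for
subgradients in Hilbert spaces and \cite{Io,AC} for slopes in metric spaces.
Drusvyatskiy, Ioffe and Lewis \cite{DIL} use estimates of this kind to construct
descent curves. Smoothing the perturbation to obtain a subgradient is in the
spirit of Borwein and Preiss \cite{BP}. Differentiating along a fixed optimal
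plan, and passing to the limit in vector fields with varying base measure, are
standard devices \cite[Sects.~10.1 and 5.4]{AGS}. Our notion of closeness of two
functionals is a variant of the epigraphical distance of Attouch and Wets
\cite{AW}. The contribution of this paper is the way these tools are combined to
dispense with (a)--(c).

\section{Gradient Flows, $\Gamma$-Convergence and Kernel Density Estimators}
\label{sec:tools}

\subsection{Slopes and Subdifferentials in $(\Pp,\W)$}\label{sec:gf}

Fix $p,q\in(1,+\infty)$ with $1/p+1/q=1$, and set $j_q(v):=|v|^{q-2}v$,
$j_q(0):=0$. Let $\Pp$ be the set of Borel probability measures on $\R^d$ with
finite $p$-th moment. The distance $\W(\mu,\nu)$ is the infimum of
$\|x-y\|_{L^p(\pi)}$ over all couplings $\pi$ of $\mu$ and $\nu$, and
$\mu_j\to\mu$ means $\W(\mu_j,\mu)\to0$. We use the following facts.
\begin{enumerate}[label=(F\arabic*)]
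\item\label{F1} Optimal couplings exist, $(\Pp,\W)$ is a complete metric space,
and convergence in it implies weak convergence \cite[Sect.~7.1]{AGS}.
\item\label{F2} Let $\mu:[0,+\infty)\to\Pp$ be \emph{locally absolutely
continuous}, that is, $\W(\mu(s),\mu(t))\le\int_s^tw\dd r$ for some locally
integrable $w$ and all $s\le t$. Then
$|\mu'|(t):=\lim_{s\to t}\W(\mu(s),\mu(t))/|s-t|$ exists and is at most $w(t)$
for a.e.\ $t$. There is an essentially unique Borel field $v$, the
\emph{tangent vector field}, such that $\partial_t\mu+\nabla\cdot(v\mu)=0$ in
distributions and $\|v_t\|_{L^p(\mu(t))}=|\mu'|(t)$ for a.e.\ $t$
\cite[Thms.~1.1.2, 8.3.1, Prop.~8.4.5]{AGS}.
\item\label{F3} The measures $\frac1n\sum_{i=1}^n\delta_{y_i}$ and
$\frac1n\sum_{i=1}^n\delta_{z_i}$ have an optimal coupling given by a
permutation of the indices (Birkhoff's theorem, \cite[pp.~5--6]{Vi}).
\item\label{F4} For every probability measure $\pi$, the map
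$f\mapsto\int|f|^p\dd\pi$ is Fr\'echet differentiable on $L^p(\pi;\R^d)$.
\end{enumerate}

An \emph{energy functional} is a map $\Pp\to(-\infty,+\infty]$ that is not
identically $+\infty$.

\begin{definition}[Slopes and subdifferentials]\label{def:slopes}
Let $\phi$ be an energy functional and $\phi(\mu)<+\infty$. The local and the
relaxed slope are
\begin{align*}
|\partial\phi|(\mu)&:=\limsup_{\nu\to\mu}
\frac{(\phi(\mu)-\phi(\nu))^+}{\W(\mu,\nu)},\\
|\partial^-\phi|(\mu)&:=\inf\Big\{\liminf_j|\partial\phi|(\mu_j):\
\mu_j\to\mu,\ \sup_j\phi(\mu_j)<+\infty\Big\}.
\end{align*}
A field $\zeta\in L^q(\mu;\R^d)$ lies in the strong subdifferential
$\partial_s\phi(\mu)$ if
\[
\phi(T_\#\mu)-\phi(\mu)\ \ge\ \int\langle\zeta,T-\id\rangle\dd\mu
+o\big(\|T-\id\|_{L^p(\mu)}\big)\quad\text{as }T\to\id\text{ in }L^p(\mu;\R^d).
\]
It lies in the limiting subdifferential $\partial_l\phi(\mu)$ if
$\zeta_j\mu_j\to\zeta\mu$ in distributions for some $\mu_j\to\mu$ and
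$\zeta_j\in\partial_s\phi(\mu_j)$ with $\phi(\mu_j)$ and
$\|\zeta_j\|_{L^q(\mu_j)}$ bounded above. If $\partial_l\phi(\mu)$ has exactly
one element, we call it $D_l\phi(\mu)$.
\end{definition}

The field $D_l\phi$ stands for $\nabla\frac{\delta\phi}{\delta u}$, so
$v_t=-j_q(D_l\phi(\mu(t)))$ is a weak form of \eqref{eq:pde}. The relaxed slope
is Borel: it is the infimum over $M\in\N$ of the lower semicontinuous envelopes
of the functions equal to $|\partial\phi|$ on $\{\phi\le M\}$ and to $+\infty$
elsewhere.

Fix $\mu_\star\in\Pp$. For an energy functional $\psi$ and $R>0$, write
\[
S(\psi,R):=\{\mu\in\Pp:\ \psi(\mu)\le R,\ \W(\mu,\mu_\star)\le R\},
\]
and let $\mathcal B(\mu,r)$ denote the closed ball in $\Pp$. In this subsection
we suppose that
\begin{equation}\label{eq:compact}
\begin{gathered}
\text{for each $R$, every sequence in $S(\phi,R)$ has a subsequence}\\
\text{$\mu_j\to\mu$ with }\phi(\mu)\le\liminf_j\phi(\mu_j).
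\end{gathered}
\end{equation}
By the direct method, the sum of $\phi$ and a nonnegative continuous function
then attains its minimum on every closed ball whose centre has finite energy.

\begin{lemma}[Decrease principle]\label{lem:decrease}
Assume \eqref{eq:compact}. Let $\phi(\mu)<+\infty$ and $a,r>0$, and suppose that
\begin{equation}\label{eq:nodrop}
\min_{\mathcal B(\mu,r)}\phi\ >\ \phi(\mu)-ar .
\end{equation}
Then there are $\sigma\in\mathcal B(\mu,r)$ and
$\zeta\in\partial_s\phi(\sigma)$ such that
\[
\phi(\sigma)\le\phi(\mu),\qquad|\partial\phi|(\sigma)\le a,\qquad
\|\zeta\|_{L^q(\sigma)}\le a .
\]
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $\min_{\mathcal B(\mu,r)}\phi>\phi(\mu)-ar+a\eps$. The
function $\theta(s):=a(s^p+\eps^p)^{1/p}$, $s\ge0$, is increasing and
$a$-Lipschitz, and $\theta(s)\ge a\max\{s,\eps\}$. Let $\sigma$ minimize
$\phi+\theta(\W(\cdot,\mu))$ on $\mathcal B(\mu,r)$. Comparison with $\mu$ gives
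\[
\phi(\sigma)+a\max\{\W(\sigma,\mu),\eps\}\ \le\ \phi(\mu)+a\eps\ <\
\phi(\sigma)+ar .
\]
Hence $\phi(\sigma)\le\phi(\mu)$ and $\W(\sigma,\mu)<r$. Every $\eta$ near
$\sigma$ is therefore a competitor, so that
\begin{equation}\label{eq:localmin}
\phi(\eta)-\phi(\sigma)\ \ge\ \theta(\W(\sigma,\mu))-\theta(\W(\eta,\mu)).
\end{equation}
The right side is at least $-a\W(\eta,\sigma)$, which shows
$|\partial\phi|(\sigma)\le a$.

Let $\pi$ be an optimal coupling of $\sigma$ and $\mu$, and put
\[
\Theta(T):=a\Big(\int|T(x)-y|^p\dd\pi(x,y)+\eps^p\Big)^{1/p},
\qquad T\in L^p(\sigma;\R^d).
\]
This function is $a$-Lipschitz. It is Fr\'echet differentiable by \ref{F4},
because $\eps>0$. The image of $\pi$ under $(x,y)\mapsto(T(x),y)$ couples
$T_\#\sigma$ and $\mu$, so $\theta(\W(T_\#\sigma,\mu))\le\Theta(T)$, with
equality for $T=\id$. Since
$\W(T_\#\sigma,\sigma)\le\|T-\id\|_{L^p(\sigma)}$, \eqref{eq:localmin} gives
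\[
\phi(T_\#\sigma)-\phi(\sigma)\ \ge\ \Theta(\id)-\Theta(T)
\qquad\text{for $T$ near $\id$.}
\]
Thus $\zeta:=-D\Theta(\id)\in L^q(\sigma;\R^d)$ lies in
$\partial_s\phi(\sigma)$ and has norm at most $a$.
\end{proof}

\begin{proposition}[Subdifferential and relaxed slope]\label{prop:subdiff}
Assume \eqref{eq:compact}. If $\phi(\nu)<+\infty$ and
$\partial_l\phi(\nu)=\{D_l\phi(\nu)\}$, then
$\|D_l\phi(\nu)\|_{L^q(\nu)}\le|\partial^-\phi|(\nu)$.
\end{proposition}

\begin{proof}
Let $|\partial^-\phi|(\nu)<a<+\infty$. There are $\mu_j\to\nu$ with
$\sup_j\phi(\mu_j)<+\infty$ and $|\partial\phi|(\mu_j)<a$. By the definition of
the local slope, \eqref{eq:nodrop} holds at $\mu_j$ for some radius
$r_j\le1/j$. Lemma \ref{lem:decrease} gives $\sigma_j\to\nu$ with
$\sup_j\phi(\sigma_j)<+\infty$, and $\zeta_j\in\partial_s\phi(\sigma_j)$ with
$\|\zeta_j\|_{L^q(\sigma_j)}\le a$. The vector measures $\zeta_j\sigma_j$ have
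total variation at most $a$, so a subsequence has a weak$^*$ limit $\lambda$.
For $\xi\in C_c(\R^d;\R^d)$, H\"older's inequality yields
\[
\Big|\int\xi\cdot\mathrm d\lambda\Big|\ \le\ a\lim_j\|\xi\|_{L^p(\sigma_j)}
\ =\ a\|\xi\|_{L^p(\nu)} .
\]
By duality, $\lambda=\zeta\nu$ with $\|\zeta\|_{L^q(\nu)}\le a$. By construction
$\zeta\in\partial_l\phi(\nu)$, so $\zeta=D_l\phi(\nu)$. Now let
$a\downarrow|\partial^-\phi|(\nu)$.
\end{proof}

\subsection{$\Gamma$-Convergence and Discrete-Time Descent}\label{sec:gamma}

Let $\phi_n,\phi$ be energy functionals with $\phi_n\stackrel\Gamma\to\phi$.
This means that $\phi(\mu)\le\liminf_n\phi_n(\mu_n)$ whenever $\mu_n\to\mu$, and
that each $\mu$ has a \emph{recovery sequence} $\bar\mu_n\to\mu$ with
$\phi_n(\bar\mu_n)\to\phi(\mu)$. Both properties persist along any sequence of
indices $n_j\to+\infty$.

\begin{assumption}\label{ass:1}\leavevmode
\begin{enumerate}[label=(A\arabic*)]
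\item\label{A1} There are $A,B>0$ with
$\phi_n\ge-A-B\,\W(\cdot,\mu_\star)^p$ for all $n$.
\item\label{A2} If $R>0$, $n_j\to+\infty$ and $\mu_j\in S(\phi_{n_j},R)$, then
$(\mu_j)$ has a convergent subsequence.
\item\label{A3} If $\phi(\mu)<+\infty$, then $\mu\ll\Leb$.
\end{enumerate}
\end{assumption}

These are the standing assumptions of \cite{F23}. Condition \ref{A2} is written
there with the index $n$ and applied along subsequences. We have spelled it out
as in \cite[Assumption~3.1]{F19}, on which that application rests.

For $R,\eps>0$, we call $\phi_n$ and $\phi$ \emph{$(R,\eps)$-close} if, for both
orderings $(\psi,\psi')$ of the pair, every $\mu\in S(\psi,R)$ has a
\emph{partner} $\mu'$ with
\[
\W(\mu,\mu')\le\eps,\qquad\psi'(\mu')\le\psi(\mu)+\eps .
\]

\begin{lemma}[Uniform form of $\Gamma$-convergence]\label{lem:close}
Let $\phi_n\stackrel\Gamma\to\phi$ and assume \ref{A2}. Then $\phi$ satisfies
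\eqref{eq:compact}. Given $R,\eps>0$, the functionals $\phi_n$ and $\phi$ are
$(R,\eps)$-close for all large $n$.
\end{lemma}

\begin{proof}
Let $\mu_j\in S(\phi,R)$. Recovery sequences provide $n_j\uparrow+\infty$ and
$\mu_j'$ with $\W(\mu_j,\mu_j')\le1/j$ and
$\phi_{n_j}(\mu_j')\le\phi(\mu_j)+1/j$. Applying \ref{A2} and the liminf
inequality to $(\mu_j')$ proves \eqref{eq:compact}.

If the second claim fails, there are $n_j\to+\infty$ and measures $\mu_j$
without a partner, either all in $S(\phi_{n_j},R)$ or all in $S(\phi,R)$. Put
$E_j:=\phi_{n_j}(\mu_j)$ in the first case and $E_j:=\phi(\mu_j)$ in the second.
By \ref{A2} and the liminf inequality, or by \eqref{eq:compact}, we may assume
$\mu_j\to\mu$ and $\phi(\mu)\le\liminf_jE_j\le R$. For large $j$, a partner of
$\mu_j$ is then given by $\mu$ in the first case, and by the term
$\bar\mu_{n_j}$ of a recovery sequence for $\mu$ in the second. This is a
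contradiction.
\end{proof}

Now let $\tau_k\downarrow0$ and $n_k\to+\infty$. For $\nu$ with
$\phi_{n_k}(\nu)<+\infty$, set
\begin{equation}\label{eq:D}
\mathcal D_k(\nu):=\sup_{\eta\in\Pp}
\Big\{\frac{\phi_{n_k}(\nu)-\phi_{n_k}(\eta)}{\tau_k}
-\frac1p\Big(\frac{\W(\eta,\nu)}{\tau_k}\Big)^p\Big\}\ \ge\ 0 .
\end{equation}
In the notation of \cite{F23}, this is the Moreau--Yosida difference quotient
$(\phi_{n_k}(\nu)-\mathcal Y^{(p)}_{\tau_k}\phi_{n_k}(\nu))/\tau_k$. The coupling
condition of \cite{F19,F23} reads as follows.

\begin{assumption}\label{ass:2}
If $\nu_k\to\nu$ and $\sup_k\phi_{n_k}(\nu_k)<+\infty$, then
\[
\liminf_k\mathcal D_k(\nu_k)\ \ge\ \frac1q|\partial^-\phi|^q(\nu).
\]
\end{assumption}

This condition passes to subsequences. Indeed, $\phi(\nu)<+\infty$, so the
missing $\nu_k$ can be taken from a recovery sequence for $\nu$, with finitely
many terms changed to have finite energy.

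\begin{proposition}[A sufficient rate of $\Gamma$-convergence]\label{prop:rate}
Let $\phi_n\stackrel\Gamma\to\phi$ and assume \ref{A2}. If $\phi_{n_k}$ and
$\phi$ are $(R_k,\eps_k)$-close with $R_k\to+\infty$ and $\eps_k=o(\tau_k)$,
then Assumption \ref{ass:2} holds.
\end{proposition}

\begin{proof}
Let $\nu_k,\nu$ be as in Assumption \ref{ass:2}. Since $\mathcal D_k\ge0$, we
may suppose $|\partial^-\phi|(\nu)>0$. Fix $0<a<|\partial^-\phi|(\nu)$ and put
$r_k:=a^{q-1}\tau_k$. For large $k$, let $\nu_k'$ be a partner of $\nu_k$, and
let $\eta_k$ minimize $\phi$ on $\mathcal B(\nu_k',r_k)$. Then
\[
\phi(\eta_k)\le\phi(\nu_k')-ar_k\qquad\text{for all large }k .
\]
Otherwise Lemma \ref{lem:decrease} would give, along a subsequence, measures
$\sigma_k\to\nu$ with $\sup_k\phi(\sigma_k)<+\infty$ and
$|\partial\phi|(\sigma_k)\le a$, contrary to $a<|\partial^-\phi|(\nu)$.

The $\eta_k$ lie in a fixed set $S(\phi,R)$, so for large $k$ they have partners
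$\eta_k'$. These satisfy
\begin{equation}\label{eq:competitor}
\phi_{n_k}(\eta_k')\le\phi_{n_k}(\nu_k)-ar_k+2\eps_k,\qquad
\W(\eta_k',\nu_k)\le r_k+2\eps_k .
\end{equation}
Testing \eqref{eq:D} with $\eta_k'$ gives
$\liminf_k\mathcal D_k(\nu_k)\ge a^q-\frac1pa^{(q-1)p}=\frac1qa^q$. Now let
$a\uparrow|\partial^-\phi|(\nu)$.
\end{proof}

\subsection{KDE Distance Estimates}\label{sec:kde}

Fix a kernel $\K:\R^d\to[0,+\infty)$ with $\int\K\dd x=1$ and
$M_\K:=(\int|x|^p\K(x)\dd x)^{1/p}<+\infty$, and put
$\K_h:=h^{-d}\K(\cdot/h)$. Fix positive bandwidths $h(n)\downarrow0$. For a
configuration $Y=(y_1,\dots,y_n)\in(\R^d)^n$, write
\[
\kappa(Y):=\Big(\frac1n\sum_{i=1}^n\K_{h(n)}(\cdot-y_i)\Big)\Leb,
\qquad\|Y\|:=\Big(\frac1n\sum_{i=1}^n|y_i|^p\Big)^{1/p}.
\]
The measure $\kappa(Y)$ does not depend on the order of the $y_i$.

\begin{lemma}[Particle distance and Wasserstein distance]\label{lem:dist}
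For $Y,Z\in(\R^d)^n$ we have $\W(\kappa(Y),\kappa(Z))\le\|Y-Z\|$. After a
suitable reordering of $Z$, we also have
\[
\|Y-Z\|\le\W(\kappa(Y),\kappa(Z))+2M_\K h(n).
\]
\end{lemma}

\begin{proof}
Let $I$ be uniform on $\{1,\dots,n\}$, and let $\xi$ be independent of $I$ with
density $\K$. Then $y_I+h(n)\xi$ has law $\kappa(Y)$. Coupling it with
$z_I+h(n)\xi$ gives the first inequality. Coupling it with $y_I$ gives
$\W(\kappa(Y),\frac1n\sum_i\delta_{y_i})\le M_\K h(n)$, and likewise for $Z$.
The second inequality follows from the triangle inequality and \ref{F3}.
\end{proof}

\section{The KDE-MM-Scheme}\label{sec:scheme}

\subsection{Definition and Strong Consistency}

The next two definitions are those of \cite[Sect.~4.1]{F23}.

\begin{definition}[$\Gamma$-KDE-Approximation]\label{def:approx}
Energy functionals $\phi_n$ form a $\Gamma$-KDE-Approximation of $\phi$ if
\begin{enumerate}[label=(C\arabic*)]
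\item\label{C1} $\phi_n(\mu)<+\infty$ implies $\mu=\kappa(Y)$ for some
$Y\in(\R^d)^n$;
\item\label{C2} $\phi_n\stackrel\Gamma\to\phi$ in $(\Pp,\W)$;
\item\label{C3} if $\phi(\mu)<+\infty$ and $X_1,X_2,\dots$ are i.i.d.\ with law
$\mu$, then $(\kappa(X_1,\dots,X_n))_n$ is almost surely a recovery sequence
for $\mu$.
\end{enumerate}
\end{definition}

\begin{definition}[KDE-MM-Scheme]\label{def:scheme}
Assume \ref{A1}. Take a time step $0<\tau<(pB)^{-1/(p-1)}$, a sample size $n$,
errors $\gamma^{(m)}>0$ and $Y^0\in(\R^d)^n$. With
\[
\Psi(Y,Z):=\phi_n(\kappa(Z))+\frac{\|Z-Y\|^p}{p\tau^{p-1}},
\]
choose $Y^1,Y^2,\ldots\in(\R^d)^n$ successively so that
\begin{equation}\label{eq:scheme}
\Psi(Y^{m-1},Y^m)\ \le\ \inf_Z\Psi(Y^{m-1},Z)+\gamma^{(m)} .
\end{equation}
The curve $t\mapsto\kappa(Y^{\lceil t/\tau\rceil})$, $t\ge0$, is called a
discrete solution.
\end{definition}

The infimum in \eqref{eq:scheme} is less than $+\infty$ by \ref{C1}. It is
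greater than $-\infty$ by \ref{A1}, Lemma \ref{lem:dist} and
$B<1/(p\tau^{p-1})$. Hence discrete solutions exist.

\begin{theorem}[Strong consistency]\label{thm:main}
Let $(\phi_n)$ be a $\Gamma$-KDE-Approximation of $\phi$ satisfying Assumption
\ref{ass:1}. Let $\tau_k\downarrow0$ and $n_k\to+\infty$ be such that
\begin{equation}\label{eq:parameters}
\text{Assumption \ref{ass:2} holds}\qquad\text{and}\qquad
h(n_k)=o\big(\tau_k^{2-1/p}\big).
\end{equation}
Let the errors $\gamma_k^{(m)}>0$ satisfy
\begin{equation}\label{eq:errors}
\lim_{k\to+\infty}\sum_{m=1}^{\lceil T/\tau_k\rceil}\gamma_k^{(m)}=0
\qquad\text{for every }T>0 .
\end{equation}
Let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu^0\in\{\phi<+\infty\}$. Let $\mu_k$
be any discrete solution for $\tau_k$, $n_k$, $(\gamma_k^{(m)})_m$ and
$Y_k^0:=(X_1,\dots,X_{n_k})$. Then \ref{i} and \ref{ii} hold with
probability $1$.
\begin{enumerate}[label=(\roman*)]
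\item\label{i} There are a subsequence $(k_l)$ and a locally absolutely
continuous curve $\mu$, with $\mu(0)=\mu^0$ and $\mu(t)\ll\Leb$, such that for
all $t\ge0$ we have $\mu_{k_l}(t)\to\mu(t)$ and
\begin{equation}\label{eq:EI}
\phi(\mu^0)-\phi(\mu(t))\ \ge\ \frac1q\int_0^t|\partial^-\phi|^q(\mu(r))\dd r
+\frac1p\int_0^t|\mu'|^p(r)\dd r .
\end{equation}
\item\label{ii} Let $v$ be the tangent vector field of $\mu$. Suppose that
$\phi\circ\mu\in C([0,+\infty))\cap W^{1,1}_{\mathrm{loc}}((0,+\infty))$ and
that, for a.e.\ $t$,
\begin{equation}\label{eq:chain}
\partial_l\phi(\mu(t))=\{D_l\phi(\mu(t))\},\qquad
(\phi\circ\mu)'(t)=\int\langle D_l\phi(\mu(t)),v_t\rangle\dd\mu(t).
\end{equation}
Then, for a.e.\ $t$,
\begin{equation}\label{eq:flow}
v_t=-j_q(D_l\phi(\mu(t)))\quad\mu(t)\text{-a.e.},\qquad
|\partial^-\phi|(\mu(t))=\|D_l\phi(\mu(t))\|_{L^q(\mu(t))}.
\end{equation}
Moreover, $\phi_{n_{k_l}}(\mu_{k_l}(t))\to\phi(\mu(t))$ for all $t\ge0$, and for
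all $0\le s\le t$,
\begin{equation}\label{eq:EDE}
\phi(\mu(s))-\phi(\mu(t))\ =\ \frac1q\int_s^t|\partial^-\phi|^q(\mu(r))\dd r
+\frac1p\int_s^t|\mu'|^p(r)\dd r .
\end{equation}
\end{enumerate}
Admissible sample sizes always exist:
\begin{enumerate}[label=(\roman*),start=3]
\item\label{iii} There are integers $n_\tau$, $\tau>0$, with
$n_\tau\uparrow+\infty$ as $\tau\downarrow0$, such that \eqref{eq:parameters}
holds, and even $h(n_k)=o(\tau_k^p)$, whenever $\tau_k\downarrow0$ and
$n_k\ge n_{\tau_k}$. They do not depend on $\mu^0$, the sample, the errors or
the discrete solutions.
\end{enumerate}
\end{theorem}

Since $2-1/p<p$, the hypothesis $h(n_k)=o(\tau_k^p)$ of \cite[Thm.~4.3]{F23}
implies the bandwidth condition in \eqref{eq:parameters}. So Theorem
\ref{thm:main} contains that theorem.

\begin{proof}
For \ref{iii}, let $n_\tau$ be the least integer $N\ge1/\tau$ such that, for all
$n\ge N$, we have $h(n)\le\tau^{p+1}$ and $\phi_n$ and $\phi$ are
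$(1/\tau,\tau^2)$-close. It exists by Lemma \ref{lem:close}. It is monotone
because all requirements become stronger as $\tau$ decreases. Proposition
\ref{prop:rate} now gives \ref{iii}.

We turn to \ref{i} and \ref{ii}. Write $e_k(t):=\phi_{n_k}(\mu_k(t))$. By
\ref{C3}, almost surely
\[
\mu_k(0)\to\mu^0,\qquad e_k(0)\to\phi(\mu^0).
\]
Fix such a sample, and discard the finitely many $k$ with $e_k(0)=+\infty$. The
rest of the proof is deterministic, and constants $C$ do not depend on $k$. For
$Y\in(\R^d)^{n_k}$ with $\phi_{n_k}(\kappa(Y))<+\infty$, the particle analogue
of \eqref{eq:D} is
\[
\mathcal G_k(Y):=\sup_Z
\Big\{\frac{\phi_{n_k}(\kappa(Y))-\phi_{n_k}(\kappa(Z))}{\tau_k}
-\frac1p\Big(\frac{\|Z-Y\|}{\tau_k}\Big)^p\Big\}\ \ge\ 0 .
\]

\smallskip\noindent\emph{Step 1: the discrete energy inequality.}
For $r\in((m-1)\tau_k,m\tau_k]$, put
\[
w_k(r):=\frac{\|Y_k^m-Y_k^{m-1}\|}{\tau_k},\qquad
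g_k(r):=\mathcal G_k(Y_k^{m-1}).
\]
The infimum in \eqref{eq:scheme} equals $e_k((m-1)\tau_k)-\tau_kg_k(r)$. So
\eqref{eq:scheme} says that
\[
e_k(m\tau_k)+\tau_k\Big(\frac1pw_k(r)^p+g_k(r)\Big)\ \le\
e_k((m-1)\tau_k)+\gamma_k^{(m)} .
\]
We sum over $m\le\lceil t/\tau_k\rceil$ and use \eqref{eq:errors}. This gives,
uniformly for $t$ in bounded intervals,
\begin{equation}\label{eq:discrete}
e_k(t)+\int_0^t\Big(\frac1pw_k^p+g_k\Big)\dd r\ \le\ \phi(\mu^0)+o(1).
\end{equation}
By Lemma \ref{lem:dist}, all grid times $s\le t$, that is, multiples of
$\tau_k$, satisfy
\begin{equation}\label{eq:length}
\W(\mu_k(s),\mu_k(t))\le\int_s^tw_k\dd r .
\end{equation}

\smallskip\noindent\emph{Step 2: the limit curve.}
Fix $T>0$ and put $L_k(t):=1+\int_0^tw_k\dd r$. At grid times $t\le T$,
\eqref{eq:length} gives $\W(\mu_k(t),\mu_\star)\le CL_k(t)$. Then
\eqref{eq:discrete} and \ref{A1} give $\|w_k\|_{L^p(0,t)}\le C_TL_k(t)$. By
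H\"older's inequality, grid times $s\le t\le T$ satisfy
\[
L_k(t)-L_k(s)\le C_T(t-s)^{1/q}L_k(t).
\]
Hence $L_k(t)\le2L_k(s)$ if $t-s\le\ell:=(2C_T)^{-q}$. Once $\tau_k\le\ell$,
every grid time $t\le T$ is reached from $0$ in at most $1+2T/\ell$ such
increments, so $L_k(t)\le2^{1+2T/\ell}$. As $T$ is arbitrary, for every $T$ the
sequence $(w_k)$ is bounded in $L^p(0,T)$, and there is $R_T$ with
\begin{equation}\label{eq:apriori}
\mu_k(t)\in S(\phi_{n_k},R_T)\qquad\text{for all $k$ and all $t\le T$.}
\end{equation}

By \ref{A2} and a diagonal argument, we pass to a subsequence, not relabelled,
such that $w_k\rightharpoonup w$ in each $L^p(0,T)$ and $\mu_k(s)$ converges for
each rational $s\ge0$. On bounded time intervals, the integral of $w_k$ over one
time step is $O(\tau_k^{1/q})$. So \eqref{eq:length} yields
\begin{equation}\label{eq:modulus}
\limsup_k\W(\mu_k(s),\mu_k(t))\le\int_s^tw\dd r
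\qquad\text{for all }0\le s\le t .
\end{equation}
It follows that $\limsup_{k,k'}\W(\mu_k(t),\mu_{k'}(t))\le2\int_s^tw\dd r$ for
every rational $s\le t$. Thus $(\mu_k(t))_k$ is a Cauchy sequence for every $t$;
call its limit $\mu(t)$. By \eqref{eq:modulus} and \ref{F2}, $\mu$ is locally
absolutely continuous and $|\mu'|\le w$ a.e. Clearly $\mu(0)=\mu^0$. By
\eqref{eq:apriori} and \ref{C2} we have $\phi(\mu(t))<+\infty$, so
$\mu(t)\ll\Leb$ by \ref{A3}.

\smallskip\noindent\emph{Step 3: the slope term.}
We claim that
\begin{equation}\label{eq:slope}
\liminf_kg_k(r)\ \ge\ \frac1q|\partial^-\phi|^q(\mu(r))
\qquad\text{for every }r>0 .
\end{equation}
Fix $r$, and let $Y_k:=Y_k^{\lceil r/\tau_k\rceil-1}$ and
$\nu_k:=\kappa(Y_k)$, so that $g_k(r)=\mathcal G_k(Y_k)$. By
\eqref{eq:apriori}, $\nu_k\in S(\phi_{n_k},R)$ for some fixed $R$. Also
$\nu_k\to\mu(r)$, because $\W(\nu_k,\mu_k(r))=O(\tau_k^{1/q})$. By Assumption
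\ref{ass:2}, it suffices to show that
$\mathcal G_k(Y_k)\ge\mathcal D_k(\nu_k)-o(1)$.

In the supremum \eqref{eq:D} for $\mathcal D_k(\nu_k)$, only those $\eta$ matter
for which the expression in braces is nonnegative. Take such an $\eta$ and put
$b:=\W(\eta,\nu_k)$. By \ref{A1},
\[
\frac{b^p}{p\tau_k^{p-1}}\ \le\ \phi_{n_k}(\nu_k)-\phi_{n_k}(\eta)\ \le\
R+A+B(b+R)^p .
\]
Hence $b\le C\tau_k^{1/q}$ for large $k$, uniformly in $\eta$. By \ref{C1} and
Lemma \ref{lem:dist}, $\eta=\kappa(Z)$ for some $Z$ with
$\|Z-Y_k\|\le b+\delta_k$, where
$\delta_k:=2M_\K h(n_k)=o(\tau_k^{2-1/p})$. Using $Z$ in $\mathcal G_k(Y_k)$ in
place of $\eta$ in $\mathcal D_k(\nu_k)$ therefore loses at most
\[
\frac{(b+\delta_k)^p-b^p}{p\tau_k^p}\ \le\
\frac{\delta_k(b+\delta_k)^{p-1}}{\tau_k^p}\ \le\
C\delta_k\,\tau_k^{(p-1)/q-p}\ =\ \frac{C\delta_k}{\tau_k^{2-1/p}} .
\]
This bound is independent of $\eta$ and tends to $0$, which proves
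\eqref{eq:slope}.

Set $f(r):=\frac1q|\partial^-\phi|^q(\mu(r))+\frac1p|\mu'|^p(r)$. In
\eqref{eq:discrete}, apply Fatou's lemma to $g_k$ and the weak lower
semicontinuity of the norm to $w_k$. Together with \ref{C2}, this gives for all
$t\ge0$
\begin{equation}\label{eq:master}
\phi(\mu(t))\ \le\ \liminf_ke_k(t)\ \le\ \limsup_ke_k(t)\ \le\
\phi(\mu^0)-\int_0^tf\dd r .
\end{equation}
In particular $f\in L^1(0,t)$, and \ref{i} is proved.

\smallskip\noindent\emph{Step 4: the equation.}
Assume the hypotheses of \ref{ii} and write $\zeta_r:=D_l\phi(\mu(r))$. By
\eqref{eq:chain}, Young's inequality, Proposition \ref{prop:subdiff} and
\ref{F2}, for a.e.\ $r$,
\begin{equation}\label{eq:young}
-(\phi\circ\mu)'(r)=-\int\langle\zeta_r,v_r\rangle\dd\mu(r)\ \le\
\int\Big(\frac{|\zeta_r|^q}q+\frac{|v_r|^p}p\Big)\dd\mu(r)\ \le\ f(r).
\end{equation}
Integrate the nonnegative function $f+(\phi\circ\mu)'$ over $(s,t)$ and let
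$s\downarrow0$. Since $\phi\circ\mu$ is continuous, \eqref{eq:master} gives
\[
0\ \le\ \int_0^t\big(f+(\phi\circ\mu)'\big)\dd r\ =\
\int_0^tf\dd r+\phi(\mu(t))-\phi(\mu^0)\ \le\ 0 .
\]
So equality holds throughout \eqref{eq:master} for every $t$. This is the
convergence of the energies, and it gives \eqref{eq:EDE} by subtraction.
Equality also holds throughout \eqref{eq:young} for a.e.\ $r$. Equality in
Young's inequality means $v_r=-j_q(\zeta_r)$ $\mu(r)$-a.e., and equality in the
last step means $\|\zeta_r\|_{L^q(\mu(r))}=|\partial^-\phi|(\mu(r))$. This is
\eqref{eq:flow}.
\end{proof}

\begin{remark}[Other limit curves and the scheme for $\W$]
The hypotheses pass to subsequences, so the conclusions of \ref{i} and \ref{ii}
apply to every pointwise convergent subsequence of $(\mu_k)$. The proof also
covers the inexact scheme with $\W$ in place of the particle distance, started
from any recovery sequence, which is the subject of \cite[Sect.~3.2]{F23}. One
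writes $\mathcal D_k$ for $\mathcal G_k$, and \eqref{eq:slope} is then
Assumption \ref{ass:2} itself. Neither \ref{C1}, \ref{C3} nor a bandwidth is
needed in that case.
\end{remark}

\subsection{Selection of Parameters}

Proposition \ref{prop:rate} reduces the choice of the sample size to a static
question: on bounded sets, the epigraphs of $\phi_{n_k}$ and $\phi$ should agree
up to $o(\tau_k)$. In this regime the bandwidth may be larger still.

\begin{remark}[Bandwidths of order $o(\tau)$]
In Theorem \ref{thm:main}\ref{i} and \ref{ii}, condition \eqref{eq:parameters}
may be replaced by the following one: $\phi_{n_k}$ and $\phi$ are
$(R_k,\eps_k)$-close, where
\[
R_k\to+\infty,\qquad\eps_k+h(n_k)=o(\tau_k).
\]
Indeed, \eqref{eq:parameters} was used only to prove \eqref{eq:slope}. Take
$Y_k$, $\nu_k$ and $\delta_k$ as in Step 3, and let
$0<a<|\partial^-\phi|(\mu(r))$. By \ref{C1} and Lemma \ref{lem:dist}, the
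competitor in \eqref{eq:competitor} is $\eta_k'=\kappa(Z_k)$ with
$\|Z_k-Y_k\|\le r_k+2\eps_k+\delta_k=r_k+o(\tau_k)$. Testing
$\mathcal G_k(Y_k)$ with $Z_k$ gives $\liminf_kg_k(r)\ge a^q/q$, and
\eqref{eq:slope} follows.
\end{remark}

\end{document}
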